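\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark} \rm}{\end{remark}}

\def\parpo#1#2{\{#1,#2\}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\brke}[2]{\langle #1,#2\rangle}
\def\Tr{\operatorname{Tr}}

\begin{document}
\title{The quasi-Nijenhuis tensor of the closed Toda system:\\ an elementary proof of involutivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The phase space of the closed $n$-particle Toda lattice carries a Poisson quasi-Nijenhuis structure. Falqui, Mencattini, Ortenzi and Pedroni proved that the traces of the powers of its $(1,1)$ tensor field $N$ are in involution, together with an identity for their Hamiltonian vector fields. Their proof, like the later ones, goes through the Nijenhuis torsion of $N$. We give a short, self-contained proof of both statements in which the torsion does not appear. We only use the columns of the matrix $N$ and its symmetry with respect to the canonical symplectic form. The identity for the vector fields reduces to the vanishing of a 2-form on a pair of equal vectors, and the involutivity to a telescoping sum.
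\end{abstract}

\section{Introduction}

On a Poisson-Nijenhuis (PN) manifold \cite{MMR,KM}, the functions $I_k=\frac1k\Tr(N^k)$ built from the recursion operator $N$ Poisson commute. The open Toda lattice, with the operator found by Das and Okubo \cite{DO}, is a standard example. Sti\'enon and Xu \cite{SX} introduced the larger class of Poisson quasi-Nijenhuis (PqN) manifolds, where $N$ may have a torsion, prescribed by a 3-form $\phi$. There the $I_k$ need not commute.

Falqui, Mencattini, Ortenzi and Pedroni \cite{FMOP} found a PqN structure for the closed Toda lattice. Their main theorem says that its traces do commute, and that the vector fields $N^{k-1}\pi\,dI_1-\pi\,dI_k$, where $\pi$ is the canonical Poisson tensor, lie in the kernel of a certain 2-form. The argument was extended to other lattices by Chu\~no Vizarreta, Falqui, Mencattini and Pedroni in \cite{CFMP1}. The simplest proof that we know of is in their subsequent paper \cite{CFMP2}, which treats all PqN manifolds with $\phi=dI_1\wedge\beta\wedge\gamma$ for some 1-forms $\beta$ and $\gamma$. In each of these proofs one must first determine the torsion of the Toda tensor, then compute the corrections that it produces in the Lenard-Magri relations, and finally show that they cancel.

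The purpose of this note is to prove the same theorem, for every $n$, without these three steps. After differentiating the traces once, we only do linear algebra in a tangent space, and no result of the papers above is used. Some of the ingredients are familiar. The skewsymmetry of $N^k\pi$ is exploited in \cite{FMOP,CFMP2} too, the two recursion relations that we reach are the classical ones of the Toda hierarchy \cite{BGHT}, and the last step is the Lenard-Magri argument \cite{Magri}. Our contribution is the observation that skewsymmetry, applied to the columns of $N$, gives at once both the kernel property and these recursion relations.

In Section \ref{sec:tensor} we write $N$ in a convenient frame and differentiate its traces. Section \ref{sec:main} contains the theorem and its proof. In Section \ref{sec:comparison} we compare the argument with the earlier ones.

\section{The closed Toda tensor and its 2-forms}
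\label{sec:tensor}

Let $n\ge 2$. On $\RR^{2n}$, with coordinates $(q_1,\dots,q_n,p_1,\dots,p_n)$, the canonical Poisson tensor and its bracket are given by
\[
\pi\,dF=\sum_{i=1}^n\left(\frac{\partial F}{\partial p_i}\,\partial_{q_i}-\frac{\partial F}{\partial q_i}\,\partial_{p_i}\right),
\qquad \parpo{F}{G}=\brke{dF}{\pi\,dG}\,.
\]
The indices of the functions $q_i$, $p_i$ and $a_i=\exp(q_i-q_{i+1})$ are read modulo $n$. The tensor field of \cite{FMOP} is
\begin{equation}
\label{N}
N=\begin{bmatrix}P&E\\ A&P\end{bmatrix},\qquad
A=\sum_{i=1}^{n-1}a_i(\epsilon_{i+1,i}-\epsilon_{i,i+1})+a_n(\epsilon_{n,1}-\epsilon_{1,n})\,,
\end{equation}
where $P=\operatorname{diag}(p_1,\dots,p_n)$, $E_{ij}=\operatorname{sgn}(j-i)$, and the $\epsilon_{i,j}$ are the matrix units. With 4 particles, for instance,
\[
E=\begin{bmatrix}0&1&1&1\\ -1&0&1&1\\ -1&-1&0&1\\ -1&-1&-1&0\end{bmatrix},\qquad
A=\begin{bmatrix}0&-a_1&0&-a_4\\ a_1&0&-a_2&0\\ 0&a_2&0&-a_3\\ a_4&0&a_3&0\end{bmatrix}.
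\]

All the sites of the lattice look alike if the coordinate frame is continued {\em antiperiodically}. We put $e_i=\partial_{q_i}$ and $f_i=\partial_{p_i}$ for $1\le i\le n$ and, for all $i\in\ZZ$,
\[
e_{i+n}=-e_i\,,\qquad f_{i+n}=-f_i\,,\qquad g_i=e_{i-n+1}+\dots+e_i\,,\qquad N_i=N-p_i\operatorname{Id}.
\]
Thus $g_i=\sum_{j=1}^{i}\partial_{q_j}-\sum_{j=i+1}^{n}\partial_{q_j}$ for $0\le i\le n$, and the columns of (\ref{N}) read
\begin{equation}
\label{columns}
N_ie_i=a_if_{i+1}-a_{i-1}f_{i-1}\,,\qquad N_if_i=g_i-e_i=g_{i-1}+e_i\,.
\end{equation}
These formulas hold for all $i\in\ZZ$, since every term changes sign under $i\mapsto i+n$.

Let $\omega=\sum_{i=1}^n dq_i\wedge dp_i$, so that the components of a vector $X$ along $e_i$ and $f_i$ are $\omega(X,f_i)$ and $\omega(e_i,X)$. The bilinear form $\omega(X,NY)$ has the skewsymmetric matrix $\left[\begin{smallmatrix}A&P\\ -P&-E\end{smallmatrix}\right]$, which means that $\omega(X,NY)=\omega(NX,Y)$. Hence all the forms
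\[
\omega_k(X,Y)=\omega(N^{k-1}X,Y)=\omega(X,N^{k-1}Y)\,,\qquad k\ge 1\,,
\]
are skewsymmetric, and
\begin{equation}
\label{shift}
(\omega_{k+1}-p_i\,\omega_k)(X,Y)=\omega_k(N_iX,Y)=\omega_k(X,N_iY)\,.
\end{equation}
Taking $Y=X$, we get
\begin{equation}
\label{zero}
\omega_k(N_iX,X)=0\qquad\mbox{for every vector $X$.}
\end{equation}

\subsection{The derivatives of the traces}

We introduce the following functions, which are $n$-periodic in $i$ (the superscripts are labels, not powers):
\begin{equation}
\label{bcr}
b_i^k=\omega_k(e_i,f_i)\,,\qquad c_i^k=a_i\,\omega_k(f_{i+1},f_i)\,,\qquad r_i^k=c_i^k-c_{i-1}^k\,.
\end{equation}
Regard for a moment $N$ and $I_k=\frac1k\Tr(N^k)$ as polynomials in independent variables $p_i$ and $a_i$. The matrix $\partial N/\partial p_i$ fixes $e_i$ and $f_i$, while $\partial N/\partial a_i$ sends $e_i$ to $f_{i+1}$ and $e_{i+1}$ to $-f_i$. Each of them annihilates the remaining coordinate vectors. So $dI_k=\Tr(N^{k-1}dN)$ gives
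\[
\frac{\partial I_k}{\partial p_i}=2\,\omega_k(e_i,f_i)\,,\qquad
\frac{\partial I_k}{\partial a_i}=\omega_k(f_{i+1},f_i)-\omega_k(f_i,f_{i+1})=2\,\omega_k(f_{i+1},f_i)\,.
\]
Since $da_i=a_i(dq_i-dq_{i+1})$, in the canonical coordinates we have
\begin{equation}
\label{gradient}
\frac{\partial I_k}{\partial p_i}=2b_i^k\,,\qquad \frac{\partial I_k}{\partial q_i}=2r_i^k\,.
\end{equation}

\section{The involutivity theorem for $n$ particles}
\label{sec:main}

We can now prove the main theorem of \cite{FMOP} (Theorem 3 in the arXiv version of March 2020). It is stated there for the PqN manifold $(\RR^{2n},\pi,N,\phi)$. We omit the 3-form $\phi$, which enters neither the conclusions nor our proof.

\begin{theorem}
\label{thm:main}
Let $N$ be the tensor field (\ref{N}), and put $I_k=\frac1k\Tr(N^k)$ and $X_k=\pi\,dI_k$. Then:
\begin{enumerate}
\item The vector fields $Y_k=N^{k-1}X_1-X_k$ and the 2-form $\Omega=a_n\,dq_n\wedge dq_1$ satisfy $i_{Y_k}\Omega=0$ for every $k\ge 1$.
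\item $\parpo{I_j}{I_k}=0$ for all $j,k\ge 1$.
\end{enumerate}
\end{theorem}
{\bf Proof.}

1. Take $X=f_i$ in (\ref{zero}). The two expressions for $N_if_i$ in (\ref{columns}) give
\begin{equation}
\label{key}
\omega_k(g_i,f_i)=b_i^k\,,\qquad \omega_k(g_{i-1},f_i)=-b_i^k\,.
\end{equation}
Since $I_1=2\sum_{i=1}^n p_i$, we have $X_1=2g_n=-2g_0$, and therefore
\[
\brke{dq_n}{N^{k-1}X_1}=2\,\omega_k(g_n,f_n)=2b_n^k\,,\qquad
\brke{dq_1}{N^{k-1}X_1}=-2\,\omega_k(g_0,f_1)=2b_1^k\,.
\]
But $\brke{dq_i}{X_k}=2b_i^k$ by (\ref{gradient}). Hence $dq_n$ and $dq_1$ vanish on $Y_k$, and $i_{Y_k}\Omega=0$.

\smallskip
2. By (\ref{shift}) and (\ref{columns}),
\begin{equation}
\label{rec-b}
b_i^{k+1}-p_ib_i^k=\omega_k(a_if_{i+1}-a_{i-1}f_{i-1},f_i)=c_i^k+c_{i-1}^k\,.
\end{equation}
We treat $r_i^k=a_i\,\omega_k(f_{i+1},f_i)+a_{i-1}\,\omega_k(f_{i-1},f_i)$ in the same way, letting $N_i$ act on $f_i$:
\begin{equation}
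\label{rec-r}
\begin{split}
r_i^{k+1}-p_ir_i^k
&=a_i\,\omega_k(f_{i+1},g_i-e_i)+a_{i-1}\,\omega_k(f_{i-1},g_{i-1}+e_i)\\
&=a_ib_{i+1}^k-a_{i-1}b_{i-1}^k-\omega_k(N_ie_i,e_i)\\
&=a_ib_{i+1}^k-a_{i-1}b_{i-1}^k\,.
\end{split}
\end{equation}
The second equality comes from (\ref{key}) and (\ref{columns}), and the third one from (\ref{zero}). Now, by (\ref{gradient}),
\[
\parpo{I_{j+1}}{I_k}-\parpo{I_j}{I_{k+1}}
=4\sum_{i=1}^n\left(r_i^{j+1}b_i^k+r_i^{k+1}b_i^j-b_i^{j+1}r_i^k-b_i^{k+1}r_i^j\right).
\]
Insert (\ref{rec-b}) and (\ref{rec-r}). The four terms with the factor $p_i$ cancel, and the $i$-th summand becomes
\[
\begin{split}
&(a_ib_{i+1}^j-a_{i-1}b_{i-1}^j)\,b_i^k+(a_ib_{i+1}^k-a_{i-1}b_{i-1}^k)\,b_i^j\\
&\qquad-(c_i^j+c_{i-1}^j)(c_i^k-c_{i-1}^k)-(c_i^k+c_{i-1}^k)(c_i^j-c_{i-1}^j)=S_i-S_{i-1}\,,
\end{split}
\]
where $S_i=a_i(b_{i+1}^jb_i^k+b_{i+1}^kb_i^j)-2c_i^jc_i^k$. As $S_n=S_0$, the sum is zero, that is, $\parpo{I_{j+1}}{I_k}=\parpo{I_j}{I_{k+1}}$ for all $j,k\ge1$. Thus $\parpo{I_j}{I_k}$ depends only on $j+k$. Being skewsymmetric in $j$ and $k$, it vanishes.
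\hfill$\square$

\section{A comparison with the PqN proofs}
\label{sec:comparison}

To obtain Theorem \ref{thm:main} along the lines of \cite{FMOP} or \cite{CFMP2}, one goes through the following steps before reaching the Lenard-Magri argument.
\begin{itemize}
\item[(i)] One finds the torsion $T_N$, or equivalently the 3-form $\phi$. In \cite{FMOP} the outcome of this calculation is displayed for $n=4$. In \cite{CFMP2} it is derived from the Das-Okubo PN structure, the deformation theorem of \cite{FMP,DMP}, and a computation with Koszul brackets.
\item[(ii)] One expresses the 1-forms $\phi_{k-1}=N^*dI_k-dI_{k+1}$ as traces involving $T_N$, and evaluates them.
\item[(iii)] One writes $Y_k=\pi\sum_{l=0}^{k-2}(N^*)^{k-l-2}\phi_l$ and finds a cancellation in this sum, which yields item 1.
\item[(iv)] One uses item 1 to remove the $\phi_l$ from $\parpo{I_{j+1}}{I_k}-\parpo{I_j}{I_{k+1}}$.
\end{itemize}
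The proof above starts instead from the matrix (\ref{N}). Once the traces are differentiated, item 1 is the case $i=1,n$ of (\ref{key}), and item 2 needs only (\ref{rec-b}), (\ref{rec-r}) and the telescoping sum. Not even the PN structure of the open lattice is required. On the other hand, our argument depends on the shape of (\ref{N}), so it does not replace the general criteria of \cite{CFMP1,CFMP2} on other PqN manifolds.

\begin{rem}
Up to notation and normalization, (\ref{rec-b}) and (\ref{rec-r}) are the recursion relations which define the Toda hierarchy; see \cite[Chapter 2]{BGHT} and \cite[Section 2]{BG}. It was already shown in \cite{CFMP1}, as a consequence of the torsion formula and of item 1, that the traces of the powers of $N$ give the standard Lenard-Magri chain in Flaschka coordinates. Here the relations are read directly from the columns of $N$.
\end{rem}

\begin{rem}
The proof gives slightly more than the statement.
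\begin{enumerate}
\item About the functions $a_i$ we only used $da_i=a_i(dq_i-dq_{i+1})$. So Theorem \ref{thm:main} holds for $a_i=\kappa_i\exp(q_i-q_{i+1})$, with arbitrary real constants $\kappa_i$. If $\kappa_1=\dots=\kappa_{n-1}=1$, then $\kappa_n=0$ gives the Das-Okubo operator, and $\kappa_n=-1$ gives the tensor field $N_-$ of \cite{CFMP1}.
\item The equalities $\brke{dq_1}{Y_k}=\brke{dq_n}{Y_k}=0$ only require the block $A$ to be skewsymmetric and independent of the momenta. In particular, they also hold for the non involutive examples in Section 3 of \cite{FMOP}.
\end{enumerate}
\end{rem}

\end{document}
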